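\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tp}{\mathrm{top}}

\title{Distortion in Online Voting with Random Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online voting, $m$ alternatives arrive one at a time before $n$ voters, and a rule must either keep its current winner or replace it by the newcomer. Under an adversarial order, the optimal metric distortion is $2+\sqrt5$ for deterministic rules and $3$ for randomized rules. The best known utilitarian guarantees are $O(mn)$ and $O(\sqrt{m\log m})$, respectively. We show that all four bounds can be beaten when the order is uniformly random.
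\begin{itemize}
\item \textbf{Utilitarian Framework:} Online decisions have asymptotically no cost. A deterministic online rule comes within a factor $1+o(1)$ of the optimal distortion of randomized offline rules.
\item \textbf{Metric Framework:} A randomized online rule has distortion below $2.86$ for all $n$ and $m$. Memory cannot replace the random order: under an adversarial order, a rule that may hold $m^{o(1)}$ alternatives at once still has distortion $3-o(1)$.
\item \textbf{Both Frameworks:} A single online rule has metric distortion below $2.86$ and utilitarian distortion $O(\sqrt m)$. It can be made deterministic at an $o(1)$ loss when $n\le 2^m$. The construction also gives an offline rule with metric distortion $2.1248+\varepsilon$ and utilitarian distortion $O(\sqrt m/\varepsilon)$, which removes the logarithmic factor from the best-of-both-worlds theorem of Gkatzelis, Latifian and Shah.
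\end{itemize}
\end{abstract}

\section{Introduction}

A voting rule sees how the voters rank the alternatives, but not how much they value them. Distortion, introduced by Procaccia and Rosenschein \cite{PR06}, is the worst-case factor that the rule loses as a result. In the utilitarian framework, each voter divides one unit of utility among the alternatives, and the goal is to maximize total utility. In the metric framework \cite{ABEPS18}, voters and alternatives are points of a metric space, and the goal is to minimize total distance.

The offline problem is well understood. The optimal utilitarian distortion is $\Theta(m^2)$ for deterministic rules \cite{CNPS17} and $\Theta(\sqrt m)$ for randomized rules \cite{BCHLPS15,EKPS24}. The optimal metric distortion is $3$ for deterministic rules \cite{GHS20}, and it lies between $2.1126$ \cite{CR22} and $2.1248$ \cite{CFHRWY26} for randomized rules.

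\subsection{Online Voting and Random Arrivals}

Ghasemi, Seddighin and Seddighin \cite{GSS26} and, independently, Fujii, Oh and Sakaue \cite{FOS26} introduced distortion with arriving alternatives. The rule holds one alternative at a time, and an alternative that it rejects or replaces never returns.

Ghasemi et al.\ gave rules with metric distortion $2+\sqrt5$ (deterministic) and $3$ (randomized), and with utilitarian distortion $O(mn)$ (deterministic) and $O(\sqrt{m\log m})$ (randomized). They proved that $O(mn)$ is tight when $m\ge\log_2 n+2$ and $n$ is a power of two. They asked whether the randomized bounds can be lowered to a constant below $3$ and to $O(\sqrt m)$. Fujii et al.\ proved that both metric bounds are tight. In particular, against an adversarial order no rule improves on Random Dictatorship by a constant.

These lower bounds let the adversary choose the order as well as the preferences. Ghasemi et al.\ proposed random arrival orders as a direction for further work, and this is the model we study. The preferences remain adversarial.

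\begin{remark}
The usual secretary strategy is to observe a sample and then commit. It has unbounded metric distortion, because it may miss an alternative of cost zero. A metric rule must select such an alternative with probability one, so it has to use its right to replace the winner.
\end{remark}

\subsection{Our Results}

Table~\ref{tab} compares our bounds with earlier ones. Let $\U(m)=\Theta(\sqrt m)$ be the optimal utilitarian distortion of randomized offline rules.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
 & Offline & Adversarial order & Random order (this paper)\\\hline
Utilitarian, deterministic & $\Theta(m^2)$ & $O(mn)$ & $(1+o(1))\,\U(m)$\\
Utilitarian, randomized & $\U(m)$ & $O(\sqrt{m\log m})$ & $(1+o(1))\,\U(m)$\\
Metric, deterministic & $3$ & $2+\sqrt5$ & $\le 2.86+o(1)$ if $n\le2^m$\\
Metric, randomized & $[2.1126,\,2.1248]$ & $3$ & $<2.86$
\end{tabular}
\caption{Distortion bounds. The last column takes an expectation over the order, which is why deterministic rules can go below their offline lower bounds.}
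\label{tab}
\end{table}

In the utilitarian framework, we determine the optimal distortion up to a factor $1+o(1)$, including its leading constant in terms of $\U(m)$ (Theorem~\ref{thm:util}).

In the metric framework, we first extend the lower bound of $3$ for adversarial orders from one held alternative to $m^{o(1)}$ held alternatives (Theorem~\ref{thm:short}). We then go below $3$ with one held alternative and a random order (Theorem~\ref{thm:metric}). The rule follows a random dictator, and departs from her once in favor of an offline lottery on the alternatives seen so far. The main tool bounds the cost of an arbitrary offline lottery when the optimal alternative has not yet arrived (Lemma~\ref{lem:absent}).

Finally, one rule achieves metric distortion below $2.86$ and utilitarian distortion $O(\sqrt m)$ together (Theorems~\ref{thm:both} and~\ref{thm:det}). So under random arrivals both randomized questions of \cite{GSS26} have a positive answer. To our knowledge, this pair of guarantees was not known even offline (Corollary~\ref{cor:offline}).

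We do not determine the optimal metric constant under random arrivals. It lies between $2.1126$ and $2.86$.

\section{Further Related Work}

Random Dictatorship has metric distortion $3-2/n$ \cite{AP17}. Charikar et al.\ \cite{CRWW24} gave the first offline rule with distortion bounded away from $3$. The current bounds come from variants of stable lotteries \cite{Shah26,CFHRWY26}. We use the bound of Cai et al.\ \cite{CFHRWY26}, whose proof is computer-assisted, as a black box. The auxiliary metric in Lemma~\ref{lem:absent} is a shifted version of the biased metrics of Charikar and Ramakrishnan \cite{CR22}.

Stable lotteries are due to Cheng et al.\ \cite{CJMW20}, and their version with independent draws appears in \cite{CRTW25}. Ebadian et al.\ \cite{EKPS24} mixed a stable lottery with the uniform lottery to obtain utilitarian distortion $O(\sqrt m)$. That rule has unbounded metric distortion.

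Gkatzelis, Latifian and Shah \cite{GLS23} obtained constant metric distortion together with utilitarian distortion $\tilde O(\sqrt m)$. They cut every ranking at an alternative of low cost and apply harmonic weights above the cut. We borrow the cut, and avoid the harmonic weights.

Accepting a newcomer with its probability in an offline solution follows the secretary algorithm of Kesselheim et al.\ \cite{KRTV13}, and Lemma~\ref{lem:stop} adapts their argument. Taking random bits from the arrival order, as in Lemma~\ref{lem:seed}, is also a known device.

\section{Preliminaries}

There is a set $\V$ of $n$ voters and a set $\A$ of $m\ge2$ alternatives. Each voter $v$ has a strict ranking $\succ_v$, and $\tp(v)$ is her favorite in $\A$.

\paragraph{Online setting.}
The alternatives arrive as $a_1,\dots,a_m$, and $A_t=\{a_1,\dots,a_t\}$. At step $t$ the rule sees the rankings restricted to $A_t$, and it either keeps its winner or switches to $a_t$. The winner after step $m$ is denoted by $W$. In the \emph{random order} model, the instance is fixed first, the order is uniformly random, and the rule knows $m$.

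For $S\subseteq\A$, we write $f_S$ for the lottery that an offline rule $f$ assigns to the profile restricted to $S$. We name the alternatives of $S$ by their positions in the first voter's ranking, so $f_S$ does not depend on the arrival order.

\paragraph{Utilitarian and metric frameworks.}
In the utilitarian framework, voter $v$ has utilities $u_v(a)\ge0$ that sum to one over $\A$ and weakly decrease along her ranking. We let $\SW(a)=\sum_v u_v(a)$. For a set $S$, both $u_v(S)$ and $\SW(S)$ are sums over its members.

In the metric framework, distances $d(v,a)$ weakly increase along the ranking of $v$, and $\SC(a)=\sum_v d(v,a)$. Several voters or alternatives may share a point.

For a lottery $p$, the quantities $\SW(p)$ and $\SC(p)$ are expectations. In both frameworks, $a^*$ is an optimal alternative.

\paragraph{Distortion.}
The distortion of a rule is the supremum over instances of $\SW(a^*)/\E[\SW(W)]$, or of $\E[\SC(W)]/\SC(a^*)$. The expectation is over the random order and the coins of the rule. An online rule with a random order can be simulated offline, so lower bounds for randomized offline rules apply to it.

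\paragraph{Metric facts.}
Let $r_v=d(v,a^*)$, $x_a=d(a,a^*)$ and $\OPT=\SC(a^*)=\sum_v r_v$. The triangle inequality gives
\begin{equation}\label{eq:basic}
a\succeq_v b\ \Longrightarrow\ x_a\le x_b+2r_v,
\qquad\text{and}\qquad \SC(a)\le\OPT+nx_a.
\end{equation}
In particular,
\begin{equation}\label{eq:rd}
x_{\tp(v)}\le 2r_v,\qquad \SC(\tp(v))\le\OPT+2nr_v,\qquad \frac1n\sum_v\SC(\tp(v))\le3\,\OPT .
\end{equation}

\begin{observation}\label{obs:hop}
Nonnegative voter--alternative distances extend to a metric if
$d(v,a)\le d(v,b)+d(u,b)+d(u,a)$ for all voters $u,v$ and alternatives $a,b$.
\end{observation}
\begin{proof}
Use shortest paths in the complete bipartite graph. Any three consecutive edges can be replaced by one edge without increasing the length, so every edge is a shortest path.
\end{proof}

\paragraph{The acceptance time.}
Fix an integer $1\le s<m$, a rate $c\ge1$, and an offline rule $f$ such that $c\,f_S(a)\le1$ whenever $|S|>s$. At each step $t>s$, toss an independent coin that succeeds with probability $c\,f_{A_t}(a_t)$. Let $T$ be the first successful step, with $T=\infty$ if there is none.

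\begin{lemma}\label{lem:stop}
For $s\le t\le m$ we have $\Pr[T>t]=\prod_{i=s+1}^t(1-c/i)$. Conditional on $T=t\le m$, the set $A_t$ is a uniformly random $t$-subset of $\A$, and $a_t$ has distribution $f_{A_t}$.
\end{lemma}
\begin{proof}
Let $\pi_t$ be the product. We show by induction that $\Pr[T>t\mid A_t=S]=\pi_t$ for every $t$-set $S$. This is clear for $t=s$. Given $A_t=S$, the alternative $a_t$ is uniform in $S$. Given also $a_t=b$, the earlier arrivals are a uniform ordering of $S\setminus\{b\}$. Hence
\[
\Pr[T=t,\ a_t=b\mid A_t=S]=\pi_{t-1}\cdot\frac ct\cdot f_S(b).
\]
The sum over $b$ is $\pi_{t-1}c/t$, which does not depend on $S$. This proves the induction step and the conditional statement.
\end{proof}

The coins can be replaced by the order itself. For $\ell\le s$, the \emph{seed} is the relative order of $a_1,\dots,a_\ell$ in the first voter's ranking. It is uniform over $\ell!$ values and independent of
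\[
Z=(A_\ell,a_{\ell+1},\dots,a_m).
\]

\begin{lemma}\label{lem:seed}
Given an integer $j$ that is uniform in $\{1,\dots,M\}$ and independent of $Z$, an online rule can deterministically choose a step $\hat T\in\{s+1,\dots,m,\infty\}$ such that, for $s<t\le m$,
\[
\Pr[T=t\mid Z]-\frac2M\ \le\ \Pr[\hat T=t\mid Z]\ \le\ \Pr[T=t\mid Z].
\]
\end{lemma}
\begin{proof}
The number $P_t=\Pr[T\le t\mid Z]=1-\prod_{i=s+1}^t(1-c\,f_{A_i}(a_i))$ is known at step $t$. Set $\hat T=t$ if $[\frac{j-1}M,\frac jM]\subseteq[P_{t-1},P_t]$, and set $\hat T=\infty$ if this never happens. The grid intervals contained in $[P_{t-1},P_t]$ cover all of it except for a length of at most $2/M$.
\end{proof}

\section{Utilitarian Framework}

We show that online decisions have no asymptotic cost in this framework. By definition, every profile with $m$ alternatives has a lottery with distortion at most $\U(m)$. The same bound holds for fewer alternatives, since we can append alternatives with zero utility at the bottom of all rankings. We use the known bound $\U(m)=\Theta(\sqrt m)$ \cite{BCHLPS15,EKPS24}.

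\begin{theorem}[Utilitarian, deterministic, random order]\label{thm:util}
There is a deterministic online rule with distortion at most $(1+O(m^{-1/16}))\,\U(m)$, for any number of voters. No online rule, deterministic or randomized, has distortion below $\U(m)$.
\end{theorem}

We want to accept at a high rate, so that we can wait until almost all alternatives have arrived. This requires a near-optimal lottery with no large probabilities. The lottery must also cope with utilities that no longer sum to one on the alternatives seen so far.

Assume that $m$ is sufficiently large, and set $\U=\U(m)$, $L=\lceil m^{1/8}\rceil$ and $\delta=L^{-1/2}$.

\begin{lemma}\label{lem:light}
There is an offline rule $f$, defined on sets of size at least $(1-\delta)m$, with $f_S(a)\le3/L$ for all $a\in S$, such that the following holds. If $t\ge(1-\delta)m$ and $S$ is a uniformly random $t$-subset of $\A$, then
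\[
\E[\SW(f_S)]\ge(1-O(\delta))\,\SW(a^*)/\U .
\]
\end{lemma}
\begin{proof}
Start with $B=\emptyset$ and perform $L$ rounds. In round $i$, let $S_i=S\setminus B$ and let $p_i$ be a lottery on $S_i$ with distortion at most $\U$. Then add to $B$ every $a$ with $p_i(a)>1/L$. At the end $|B|\le L^2$, so $|S_i|\ge m/3$ in every round.

Let $\bar p$ be the average of the lotteries $p_i$. Each alternative exceeds probability $1/L$ in at most one round, so $\bar p(a)\le2/L$. Define
\[
w(a)=\bar p(a)+\Bigl(\frac1\U+\frac3m\Bigr)\ind[a\in B]+\frac{6\delta}{|S|}\qquad(a\in S).
\]
These weights sum to a number between $1$ and $1+O(\delta)$, and each is at most $3/L$. Let $f_S$ be $w$ normalized to a lottery.

Suppose first that $a^*\in S\setminus B$, and fix a round $i$. On $S_i$, the utilities
\[
u'_v(a)=u_v(a)+\frac{1-u_v(S_i)}{|S_i|}
\]
sum to one and agree with the rankings. They add the same amount $\SW(\A\setminus S_i)/|S_i|$ to the welfare of every alternative. The guarantee of $p_i$ for $u'$ therefore gives
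\[
\SW(p_i)\ge\frac{\SW(a^*)}{\U}-\frac3m\bigl(\SW(\A\setminus S)+\SW(B)\bigr).
\]
The extra weight $3/m$ on each member of $B$ cancels the term $\SW(B)$.

If instead $a^*\in B$, its extra weight alone contributes at least $\SW(a^*)/\U$. So in all cases, including $a^*\notin S$,
\[
\sum_{a\in S}w(a)\SW(a)\ \ge\ \ind[a^*\in S]\,\frac{\SW(a^*)}{\U}+\frac{6\delta\,\SW(S)-3\,\SW(\A\setminus S)}{m}.
\]
Now take expectations. We have $\Pr[a^*\in S]\ge1-\delta$, $\E[\SW(S)]\ge n/2$ and $\E[\SW(\A\setminus S)]\le\delta n$. The last fraction thus has nonnegative expectation, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:util}]
The lower bound holds by offline simulation. For the upper bound, take $f$ from Lemma~\ref{lem:light}, $s=\lceil(1-\delta)m\rceil$ and $c=L/3$. Switch to $a_T$ at step $T$ and keep it. By Lemma~\ref{lem:stop},
\[
\Pr[T=\infty]\le e^{-c(m-s)/m}=e^{-\Omega(\sqrt L)}=O(\delta).
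\]
Lemmas~\ref{lem:stop} and~\ref{lem:light} then give expected welfare at least $(1-O(\delta))\SW(a^*)/\U$ from the executions with $T\le m$.

To make the rule deterministic, replace $T$ by $\hat T$ from Lemma~\ref{lem:seed}, using the seed with $\ell=s$ and $M=s!$. This loses at most $(2m/s!)\,\SW(a^*)$, which is absorbed in the error term.
\end{proof}

\section{Metric Framework}

We first show that the barrier of $3$ for adversarial orders survives a large relaxation of the model. We then break it with a random order.

\subsection{Adversarial Order with a Shortlist}

Suppose that the rule may hold a \emph{shortlist} of at most $K$ alternatives. Each newcomer joins the shortlist, and the rule then discards alternatives permanently until at most $K$ remain. After the last step it selects the winner from the shortlist. The case $K=1$ is ordinary online voting, for which Fujii et al.\ \cite{FOS26} proved the lower bound of $3$.

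\begin{theorem}[Metric, randomized, adversarial order]\label{thm:short}
Let $n\ge2$ and $m\ge(4Kn)^{2^n}$. Every randomized rule with a shortlist of size $K$ has distortion at least $3-4/n$, even if the instance and the order are fixed in advance. Consequently, for $K=m^{o(1)}$ the optimal distortion over all electorate sizes is $3-o(1)$.
\end{theorem}
\begin{proof}
Number the voters $1,\dots,n$. Set $z_n=4Kn$, $z_{r-1}=z_r^2$ and $N_r=z_r/2$. We define random \emph{blocks} of levels $1,\dots,n$. A block $G$ of level $r$ consists of a sequence of alternatives, their rankings by voters $1,\dots,r$, and a marked alternative $a(G)$.

A block of level $1$ is a single marked alternative. A block $G$ of level $r\ge2$ consists of independent blocks $G_1,\dots,G_{N_r}$ of level $r-1$, which arrive one after another and are combined as follows.
\begin{itemize}
\item Voter $r$ ranks all alternatives of $G$ by arrival time, with later ones higher.
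\item For $j=2,\dots,N_r$ in turn, each voter $v<r$ inserts her whole ranking of $G_j$ immediately below $a(G_{j-1})$.
\item An independent uniform index $i\in\{1,\dots,N_r\}$ is drawn, and $a(G)=a(G_i)$.
\end{itemize}
The instance is one block of level $n$, which has $\prod_{r=2}^nN_r\le(4Kn)^{2^n}$ alternatives. Any remaining alternatives arrive afterwards and are ranked at the bottom by everyone.

Call an alternative of a level-$r$ block $G$ \emph{strong for $G$} if at least two of the voters $1,\dots,r$ rank it weakly above $a(G)$. The block \emph{fails} if the shortlist contains such an alternative right after the last step of $G$. We claim that each block of level $r$ fails with probability at most $4K/z_r$.

A block of level $1$ never fails. Let $r\ge2$, and suppose that $b\in G_j$ is strong for $G$ and is on the shortlist when $G$ ends.
\begin{itemize}
\item If $j>i$, every voter $v<r$ ranks $b$ below $a(G_i)$. Then $b$ is not strong, a contradiction.
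\item If $j<i$, voter $r$ ranks $b$ below $a(G_i)$. A voter $v<r$ ranks $b$ above $a(G_i)$ exactly when $b\succeq_v a(G_j)$. So $b$ is strong for $G_j$. It was also on the shortlist when $G_j$ ended, so $G_j$ failed.
\item If $j=i$, the shortlist meets $G_i$. The index $i$ affects only the positions of alternatives that arrive after $G$, so it is independent of this shortlist. This case has probability at most $K/N_r$.
\end{itemize}
By a union bound, $G$ fails with probability at most $K/N_r+N_r\cdot4K/z_{r-1}=4K/z_r$, as claimed.

Let $a^*$ be the marked alternative of the whole instance. With probability at least $1-1/n$, at most one voter ranks the winner weakly above $a^*$. Set $d(v,a)=1$ if $a\succeq_v a^*$, and $d(v,a)=3$ otherwise. These distances agree with the rankings and satisfy Observation~\ref{obs:hop}. The alternative $a^*$ is optimal and costs $n$, while on the event above the winner costs at least $3n-2$. The expected ratio is at least
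\[
1+\Bigl(1-\frac1n\Bigr)\Bigl(2-\frac2n\Bigr)\ge3-\frac4n .
\]
By averaging, some fixed choice of the indices attains this bound.

If $K=m^{o(1)}$, every fixed $n$ is admissible for large $m$. Random Dictatorship gives the matching upper bound of $3$.
\end{proof}

\subsection{Random Order}

Algorithm~\ref{alg} takes an arbitrary offline rule $f$ and uses the acceptance time with rate $c=1$.

\begin{algorithm}[H]
\caption{Random Dictatorship with One Override}
\label{alg}
\begin{algorithmic}[1]
\STATE Let $s$ be the integer nearest to $2m/3$, and draw a voter $v$ uniformly at random
\STATE $W\gets a_1$, $T\gets\infty$
\FOR{$t\gets2$ \textbf{to} $m$}
\IF{$a_t$ is the favorite of $v$ in $A_t$}
\STATE $W\gets a_t$
\ENDIF
\IF{$t>s$ \textbf{and} $T=\infty$}
\STATE With probability $f_{A_t}(a_t)$, set $W\gets a_t$ and $T\gets t$
\ENDIF
\ENDFOR
\STATE \textbf{return} $W$
\end{algorithmic}
\end{algorithm}

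The output is
\begin{equation}\label{eq:output}
W=\begin{cases}a_T&\text{if $T\le m$ and $\tp(v)\in A_T$},\\ \tp(v)&\text{otherwise}.\end{cases}
\end{equation}
The voter $v$ is independent of $T$ and of the order. By Lemma~\ref{lem:stop}, $\Pr[T=t]=s/(t(t-1))$ for $s<t\le m$.

The difficulty is that $a^*$ may arrive after step $T$. If $f$ has distortion $D$, applying its guarantee directly would multiply the distance from $a^*$ to $A_T$ by $D$. The next lemma shows that this distance is paid only once.

\begin{lemma}[Absent optimum]\label{lem:absent}
If $f$ has metric distortion at most $D$, then every nonempty $S\subseteq\A$ satisfies
\[
\SC(f_S)\le D\cdot\OPT+n\,\gamma(S),\qquad\text{where }\gamma(S)=\min_{a\in S}d(a,a^*).
\]
\end{lemma}
\begin{proof}
Write $\gamma=\gamma(S)$. For $a\in S$, define
\[
y_v(a)=\min\{x_b:\ b\in S,\ a\succeq_v b\}-\gamma\ \ge0,\qquad d'(v,a)=r_v+y_v(a).
\]
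The values $d'(v,\cdot)$ weakly increase along the ranking of $v$. By \eqref{eq:basic}, any voters $u,v$ satisfy $y_v(a)\le x_a-\gamma\le y_u(a)+2r_u$. Hence, for every $b\in S$,
\[
d'(v,a)\le r_v+r_u+d'(u,a)\le d'(v,b)+d'(u,b)+d'(u,a).
\]
By Observation~\ref{obs:hop}, $d'$ is a metric consistent with the profile on $S$.

An alternative $b\in S$ with $x_b=\gamma$ has $y_v(b)=0$ for all $v$, so it costs $\OPT$ under $d'$. Thus $f_S$ costs at most $D\cdot\OPT$ under $d'$. Finally, $a\succeq_v b$ implies $d(v,a)\le d(v,b)\le r_v+x_b$. Minimizing over $b$ gives $d(v,a)\le d'(v,a)+\gamma$, and we sum over the voters.
\end{proof}

\begin{theorem}[Metric, randomized, random order]\label{thm:metric}
Suppose that $f$ has metric distortion at most $D$, where $2\le D\le2.2$. For all $n$ and $m$, Algorithm~\ref{alg} has metric distortion at most
\[
\frac{23}9+\frac23\ln\Bigl(\frac32\Bigr)(D-1).
\]
This is less than $2.86$ when $D\le2.1258$. In particular, it is less than $2.86$ for the offline rule of \cite{CFHRWY26}, which has $D=2.1248$.
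\end{theorem}
\begin{proof}
Conditional on $T=\infty$, the expected cost is at most $3\,\OPT$ by \eqref{eq:rd}.

Now condition on $T=t\le m$ and on $v$. By Lemma~\ref{lem:stop}, $S=A_t$ is a uniformly random $t$-subset and $a_t$ is drawn from $f_S$. If $a^*\in S$, then $\gamma(S)=0$. If $\tp(v)\in S$, then $\gamma(S)\le2r_v$ by \eqref{eq:rd}. Therefore
\[
\E\bigl[\gamma(S)\,\ind[\tp(v)\in S]\bigr]\le2r_v\Pr[\tp(v)\in S,\ a^*\notin S]\le2r_v\,\frac{t(m-t)}{m(m-1)}.
\]
By \eqref{eq:rd}, \eqref{eq:output} and Lemma~\ref{lem:absent}, the conditional expected cost is at most
\[
\Bigl(1-\frac tm\Bigr)(\OPT+2nr_v)+\frac tm\,D\cdot\OPT+2nr_v\,\frac{t(m-t)}{m(m-1)}.
\]
The average of $nr_v$ over $v$ is $\OPT$, so
\[
\E[\SC(W)\mid T=t]\le\Bigl(3-\frac tm\Bigl(\frac{2(t-1)}{m-1}-(D-1)\Bigr)\Bigr)\OPT .
\]
Summing with the weights $s/(t(t-1))$ shows that the distortion is at most $3-\Gamma$, where
\[
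\Gamma=\frac sm\sum_{i=s}^{m-1}\Bigl(\frac2{m-1}-\frac{D-1}i\Bigr).
\]

Let $h(\sigma)=\sigma\bigl(2(1-\sigma)+(D-1)\ln\sigma\bigr)$. The claimed bound equals $3-h(2/3)$, so it remains to show that $\Gamma\ge h(2/3)$. For $m=2$ we have $\Gamma=(3-D)/2\ge0.4>h(2/3)$.

Let $m\ge3$. Every $i\ge s$ is at least $(m-1)/2$. Since $\ln(1+1/i)\ge2/(2i+1)$,
\[
\frac1i\le\Bigl(1+\frac1{2i}\Bigr)\ln\Bigl(1+\frac1i\Bigr)\le\frac m{m-1}\ln\Bigl(1+\frac1i\Bigr).
\]
The logarithms telescope, giving $\Gamma\ge\frac m{m-1}h(s/m)$. For $2\le D\le2.2$ we have $h(2/3)\ge0.12$, $|h'(2/3)|\le0.08$ and $h''\ge-4$. Also $|s/m-2/3|\le1/(3m)$. Hence
\[
h(s/m)\ge h(2/3)-\frac{0.08}{3m}-\frac2{9m^2}\ge h(2/3)-\frac{0.12}m\ge\frac{m-1}m\,h(2/3),
\]
which completes the proof.
\end{proof}

\section{Both Frameworks}

We now construct an offline rule that has constant metric distortion and utilitarian distortion $O(\sqrt m)$. Giving it a small weight in Algorithm~\ref{alg} yields one online rule for both frameworks.

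\subsection{Randomized Rules}

Let $k=\max\{3,\lceil\sqrt m\rceil\}$ and fix a nonempty $S\subseteq\A$. The first ingredient is a \emph{stable $k$-lottery} $q$ on $S$. Such a lottery exists for every profile and has the following properties \cite{CJMW20,CRTW25}; both are stated in \cite[Section~3]{CFHRWY26}.
\begin{itemize}
\item \emph{Stability.} For each $a\in S$, a random voter strictly prefers $a$ to all of $k$ independent draws from $q$ with probability at most $1/(k+1)$.
\item \emph{Stationarity.} A random voter's favorite among $k+1$ independent draws from $q$ has distribution $q$.
\end{itemize}

The second ingredient replaces the uniform lottery, whose metric distortion is unbounded. For $w\in S$, consider all lotteries $\frac1n\sum_v p_v$, where each $p_v$ is a lottery on $\{a\in S:a\succeq_v w\}$. Let $p^w$ be the one of minimum Euclidean norm. The \emph{balanced lottery} $\beta$ lets $w$ be a random voter's favorite in $S$, and then outputs $w$ or a draw from $p^w$ with equal probability. Define
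\[
g_S=\tfrac19\,q+\tfrac89\,\beta .
\]

\begin{lemma}[Metric, offline]\label{lem:gmetric}
The rule $g$ has metric distortion at most $5$.
\end{lemma}
\begin{proof}
In this proof the election is restricted to $S$, and $a^*$ is optimal in $S$. Let $R=2\,\OPT/n$ be the average of $2r_v$. By \eqref{eq:basic}, it suffices to show that $\E_{a\sim g_S}[x_a]\le2R$.

For the balanced lottery, \eqref{eq:basic} gives $\E[x_w]\le R$ and $\E_{a\sim p^w}[x_a]\le x_w+R$. Hence $\E_{a\sim\beta}[x_a]\le3R/2$.

For the stable lottery, let $F(z)=\Pr_{a\sim q}[x_a>z]$. Let $b$ be the favorite of a random voter $v$ among $k+1$ draws from $q$, so that $b\sim q$ by stationarity. By \eqref{eq:basic}, $x_b$ is at most $2r_v$ plus the smallest value of $x$ among the draws. Thus
\[
\int_0^\infty F\ \le\ R+\int_0^\infty F^{k+1}.
\]
Moreover, $x_b\le2r_v$ unless $v$ strictly prefers $a^*$ to every draw. For $z>4R$, Markov's inequality and stability give
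\[
F(z)\le\Pr[2r_v>z]+\frac1{k+1}\le\frac12,
\]
and so $F(z)^{k+1}\le F(z)/8$. It follows that $\int F\le5R+\frac18\int F$, and hence $\E_{a\sim q}[x_a]\le6R$. The mixture has expectation at most $\frac19\cdot6R+\frac89\cdot\frac32R=2R$.
\end{proof}

\begin{lemma}[Utilitarian, offline]\label{lem:gutil}
Let $\theta=\SW(S)/n$. Then $\SW(\beta)\ge n\theta^2/(8m)$, and every $a\in S$ satisfies
\[
\SW(q)\ge\frac{\SW(a)}{2k}-\frac nm .
\]
\end{lemma}
\begin{proof}
Fix $w$, write $p=p^w=\frac1n\sum_vp_v$, and let $\tau_v=\min\{p(b):b\in S,\ b\succeq_v w\}$. Each $p_v$ is supported on alternatives $b$ with $p(b)=\tau_v$. Otherwise, moving a little of its mass to a minimizer would reduce the norm of $p$.

Let $z=\theta/(2m)\le1/m$. The alternatives with $p(b)\le z$ have total probability at most $\theta/2$, so at most $n\theta/2$ voters have $\tau_v\le z$. The other voters therefore have total utility at least $n\theta/2$ for $S$. For each of them,
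\[
\sum_{b\in S}p(b)u_v(b)+u_v(w)\ \ge\ z\sum_{b\in S:\,b\succeq_v w}u_v(b)+\frac1m\sum_{b\in S:\,w\succ_v b}u_v(b)\ \ge\ z\,u_v(S).
\]
Summing gives $\SW(p)+\SW(w)\ge n\theta^2/(4m)$, which proves the first claim.

For the second claim we follow the argument of \cite{EKPS24}. Let $y_v=\Pr_{b\sim q}[b\succeq_v a]$. Stability says that $\sum_v(1-y_v)^k\le n/(k+1)$. If $y_v<1/(2k)$, then $(1-y_v)^k\ge1/2$, so there are at most $2n/k$ such voters. Every other voter has expected utility at least $u_v(a)/(2k)$. Thus $\SW(q)\ge(\SW(a)-2n/k)/(2k)$, and $k^2\ge m$.
\end{proof}

\begin{corollary}[Both frameworks, offline]\label{cor:offline}
For every $\varepsilon\in(0,1]$, there is a randomized offline rule with metric distortion at most $2.1248+3\varepsilon$ and utilitarian distortion at most $18k/\varepsilon=O(\sqrt m/\varepsilon)$.
\end{corollary}
\begin{proof}
Use $g$ with probability $\varepsilon$, and the rule of \cite{CFHRWY26} otherwise. The metric bound follows from Lemma~\ref{lem:gmetric}. For $S=\A$ we have $\theta=1$, and Lemma~\ref{lem:gutil} gives $\SW(g_\A)\ge\SW(a^*)/(18k)$.
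\end{proof}

\begin{theorem}[Both frameworks, randomized, random order]\label{thm:both}
There is a randomized online rule that, for all $n$ and $m$, has metric distortion less than $2.86$ and utilitarian distortion $O(\sqrt m)$.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg} with the mixture from Corollary~\ref{cor:offline} and $\varepsilon=1/3000$. Its offline metric distortion is at most $2.1258$, so Theorem~\ref{thm:metric} gives the metric bound.

For the utilitarian bound, condition on $T=t\le m$ and on $v$, and let $S=A_t$. Since $t-1\ge s\ge(2m-1)/3$, any two given alternatives are both in $S$ with probability at least $4/9$. Let $I$ be the indicator of $\tp(v)\in S$. Then
\[
\Pr[I=1,\ a^*\in S]\ge\frac49,\qquad \E[I\theta]\ge\frac49,\qquad \E[I\theta^2]\ge\frac{16}{81},
\]
where the last inequality follows from the previous one by Jensen's inequality. By \eqref{eq:output} and Lemma~\ref{lem:gutil}, the conditional expected welfare is at least
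\[
\frac\varepsilon9\left(\frac49\max\Bigl\{0,\ \frac{\SW(a^*)}{2k}-\frac nm\Bigr\}+\frac{16}{81}\cdot\frac nm\right)
\ \ge\ \frac\varepsilon9\cdot\frac{16}{81}\cdot\frac{\SW(a^*)}{2k}.
\]
Finally, $\Pr[T\le m]=1-s/m\ge1/4$.
\end{proof}

\subsection{Deterministic Rules}

Derandomization needs more care in the metric framework, because an arbitrarily rare mistake can have arbitrarily large cost. We round the acceptance probabilities downwards. While the seed is being revealed, we use the deterministic rule of Ghasemi et al.\ \cite{GSS26}. That rule does not use $m$, and under any order its winner costs at most $2+\sqrt5<5$ times as much as any alternative that has arrived. We call it the \emph{safe rule}.

\begin{theorem}[Both frameworks, deterministic, random order]\label{thm:det}
For sufficiently large $m$ and every $n\le2^m$, there is a deterministic online rule with metric distortion at most $2.86+O(1/\log m)$ and utilitarian distortion $O(\sqrt m)$.
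\end{theorem}
\begin{proof}
We simulate the rule of Theorem~\ref{thm:both}. Let $\ell=\lceil3m/\log_2m\rceil$, $N=\ell!$ and $M=\lfloor N/n\rfloor$. For large $m$ we have $\ell\le s$ and $N\ge2^{2m}$.

Run the safe rule for the first $\ell$ steps. Identify $nM$ of the $N$ seeds with the pairs $(v,j)\in\V\times\{1,\dots,M\}$. On the remaining seeds, of which there are fewer than $n$, continue the safe rule to the end. On seed $(v,j)$, continue with Algorithm~\ref{alg} for voter $v$, using the step $\hat T$ of Lemma~\ref{lem:seed} in place of $T$.

Write $\rho_t=\Pr[T=t\mid Z]$. By Lemma~\ref{lem:seed}, for each voter $v$ and each finite $t$,
\[
\frac{\rho_t}{2n}-\frac2N\le\Pr[v,\ \hat T=t\mid Z]\le\frac{\rho_t}n,
\qquad
\Pr[v,\ \hat T=\infty\mid Z]\le\frac{\rho_\infty}n+\frac{2m}N .
\]
Given $(v,\hat T,Z)$, the output is described by \eqref{eq:output}, with one exception. If $\hat T=\infty$ and $\tp(v)\in A_\ell$, the output is the winner of the safe rule after step $\ell$, which costs at most $5\,\SC(\tp(v))$. We have $\Pr[\tp(v)\in A_\ell]=\ell/m$. So the expected cost exceeds that of the randomized rule by at most
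\[
\frac nN\cdot5\,\OPT+\sum_v\Bigl(\frac\ell{nm}+\frac{2m}N\Bigr)\cdot5\,\SC(\tp(v)).
\]
By \eqref{eq:rd}, this is $O(1/\log m)\cdot\OPT$.

The welfare bound in Theorem~\ref{thm:both} used only executions with $T\le m$. The simulation keeps at least half of that bound, minus $(2mn/N)\,\SW(a^*)\le2m2^{-m}\,\SW(a^*)$. This leaves $\Omega(\SW(a^*)/\sqrt m)$.
\end{proof}

\section{Conclusion}

A random arrival order removes the asymptotic cost of online decisions in the utilitarian framework, even for deterministic rules. In the metric framework it brings the distortion below $3$, which no shortlist of size $m^{o(1)}$ can do against an adversarial order. One rule achieves metric distortion below $3$ and utilitarian distortion $O(\sqrt m)$ together.

Three questions remain. First, the optimal metric distortion under random arrivals is only known to lie between $2.1126$ and $2.86$. Is it equal to the offline optimum?

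Second, our rules use the number of alternatives, and Theorem~\ref{thm:det} assumes $n\le2^m$. Can these assumptions be removed?

Finally, Theorem~\ref{thm:short} shows that a constant improvement over $3$ under adversarial arrivals requires a shortlist of size $m^{\Omega(1)}$. Does a shortlist of size $m^{c}$ suffice for some $c<1$?

\end{document}
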